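\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bF}{\mathbf{f}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bvt}{\boldsymbol{\vartheta}}
\newcommand{\bka}{\boldsymbol{\kappa}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{titlepage}
\begin{center}{\Large\bf Nonsymmetric Gravity and the Transparency of the Vacuum}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
An antisymmetric part of the metric that fluctuates between atomic and sub-micron scales has been proposed as a source of collider signals like those of noncommutative field theory, with an rms size $\epsilon$ as large as $0.14$. We show that the fluctuations do not conceal such a field. It couples to the photon through a birefringence tensor whose squared mean and variance add up to at least $24\epsilon^4$. Existing polarization tests limit the mean. We limit the variance through helicity-flip scattering of the 31 GeV photon from GRB 090510 and through the creation of photon pairs in empty space. For a minimally coupled, statistically homogeneous and isotropic background on these scales, we find $\epsilon<3.1\times10^{-12}$ if it is static, whatever its statistics, and $\epsilon<9\times10^{-11}$ if it is Gaussian, whatever its time dependence. The limits do not depend on the coupling to matter, and they hold even when every averaged Lorentz-violating coefficient vanishes.
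\end{abstract}
\end{titlepage}

\section{Introduction}
\label{sec:intro}

The sharpest tests of space-time symmetry look for effects that accumulate coherently in a constant background field. A background that fluctuates over microscopic distances can escape them, and one must then ask separately how large it may be. We address this question for the antisymmetric field of nonsymmetric gravity theory (NGT)~\cite{Moffat}.

In a nearly flat region the metric of NGT is
\begin{equation}
g_{\mu\nu}=\eta_{\mu\nu}+a_{\mu\nu}(x),\qquad a_{\mu\nu}=-a_{\nu\mu},\qquad |a_{\mu\nu}|\ll1 .
\end{equation}
We treat $a$ as a prescribed random field and impose no field equation on it. Its statistics are taken to be the same at all places, and at all times since redshift $0.9$. We measure its size in the cosmic rest frame by
\begin{equation}
\label{eps-def}
\epsilon^2=\frac16\sum_{\mu<\nu}\langle a_{\mu\nu}^2\rangle .
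\end{equation}

Kersting and Ma~\cite{KM1} studied pair annihilation, Bhabha and M{\o}ller scattering with all six components equal to one function of position. They found azimuthal modulations resembling those of noncommutative QED~\cite{HPR}, and concluded from the OPAL data~\cite{OPAL} that $\epsilon$ could be as large as $0.14$. To avoid macroscopic Lorentz violation they let the field vary between atomic and sub-micron scales, so that its odd powers average to zero. A sequel~\cite{KM2} lets the six components fluctuate separately.

Two kinds of earlier work bear on this proposal. The first concerns birefringence, which a nonsymmetric metric is known to cause~\cite{GHMP,HK} and which is very tightly limited when constant~\cite{KosMew}. In a statistically isotropic background, however, the mean birefringence is zero. The second concerns the speed of light relative to the limiting speed of matter. Air showers limit the deficit to $3\times10^{-20}$~\cite{DNR}, which we will see translates into $\epsilon\lesssim1.7\times10^{-10}$ for one choice of couplings. That limit disappears if matter shares the mean light cone of the photon.

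In this paper we obtain stronger limits that have neither weakness, by using the fluctuations themselves. The underlying effects are familiar in other settings. Pulse broadening by small-angle scattering was analyzed for interstellar dust in~\cite{AH}. Photon propagation through random models of space-time foam is treated in~\cite{KR,CNFP}. Photon production was used in~\cite{GJS}, together with the extragalactic background light, to constrain a time-dependent coefficient of $F_{\mu\nu}F^{\mu\nu}$. What we add is a sum rule tying the birefringent fluctuations to $\epsilon$, lower bounds on both rates for an arbitrary tensor spectrum, and a bound on arrival times that holds for any number of polarized scatterings.

Section~\ref{sec:predict} gives the photon coupling and compares three processes with observation. Section~\ref{sec:constraints} converts the results into limits on $\epsilon$ and on collider signals, and states what is not covered. We conclude in Section~\ref{sec:concl}. The derivations are in the Appendix.

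\section{Predictions in Photon Processes}
\label{sec:predict}

\subsection{The Coupling and a Sum Rule}

Write $\bF=\mathbf E+i\mathbf B$, and let $\bw$ be the complex vector built in the same way from $a_{\mu\nu}$, so that $\langle|\bw|^2\rangle=6\epsilon^2$. Dot products involve no complex conjugation. Define the symmetric traceless matrix
\begin{equation}
W=\bw\bw^T-\tfrac13(\bw\cdot\bw)\,\mathbf 1 .
\end{equation}
Through second order in $a$, the most general covariant Lagrangian that is quadratic in $F_{\mu\nu}$ and has no further derivatives is (see Appendix)
\begin{equation}
\label{lag}
{\cal L}=\tfrac12\Re(\bF\cdot\bF)-\tfrac14\Re(\lambda\,\bF\cdot W\bF)+\tfrac14\xi\,|\bw\cdot\bF|^2+\Re(\beta\,\bF\cdot\bF).
\end{equation}
Here $\lambda$ is a complex constant, $\xi$ is a real constant, and $\beta$ is a linear combination of $\bw\cdot\bw$ and its conjugate. No term is linear in $a$. The minimal coupling $-\frac14\sqrt{-g}\,g^{\mu\alpha}g^{\nu\beta}F_{\mu\nu}F_{\alpha\beta}$, on which~\cite{KM1,KM2} are based, gives
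\begin{equation}
\label{minimal}
\lambda=\xi=1,\qquad \beta=\tfrac16\,\bw\cdot\bw .
\end{equation}
A change of order $a^2$ in the symmetric part of the metric shifts $\xi$ but not $\lambda$. Our limits will depend on $|\lambda|$ alone.

With $\|W\|^2=\tr WW^\dagger$, we have at every point
\begin{equation}
\label{pointwise}
\|W\|^2=|\bw|^4-\tfrac13|\bw\cdot\bw|^2\ \ge\ \tfrac23|\bw|^4 .
\end{equation}
Introduce the power spectrum $\mu\ge0$ of $W$ by
\begin{equation}
C(x)\equiv\langle\tr W(x)W^\dagger(0)\rangle-\|\langle W\rangle\|^2=\int e^{-iq\cdot x}\,d\mu(q).
\end{equation}
Averaging Eqn~(\ref{pointwise}) and using $\langle|\bw|^4\rangle\ge\langle|\bw|^2\rangle^2$ gives the sum rule
\begin{equation}
\label{sumrule}
\|\langle W\rangle\|^2+\int d\mu\ \ge\ 24\,\epsilon^4 .
\end{equation}
A background whose birefringence averages to zero must therefore have a correspondingly large variance.

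For a mode $q=(\Omega,\bq)$ we write
\begin{equation}
Q=|\bq|,\qquad K=\max(Q,|\Omega|),\qquad \zeta=\frac{\big|Q-|\Omega|\big|}{K}.
\end{equation}
The number $\zeta\in[0,1]$ measures the distance of $q$ from the light cone, and it equals $1$ for a static mode. We take the scales proposed in~\cite{KM1} to mean wavelengths $2\pi/K$ between $0.1$ nm and $1\ \mu$m, that is, the band
\begin{equation}
{\cal B}:\qquad K_1=1.24~{\rm eV}\ \le\ K\ \le\ K_2=12.4~{\rm keV}.
\end{equation}
Its spacelike and timelike parts are called ${\cal B}_s$ and ${\cal B}_t$.

\subsection{Forward Propagation}

The mean of $W$ acts as a constant birefringent coefficient. In the notation of~\cite{KosMew},
\begin{equation}
\tilde\kappa_{e+}-i\tilde\kappa_{o-}=-\tfrac12\lambda\langle W\rangle .
\end{equation}
These two matrices are built from ten parameters $k^a$, and no entry exceeds $4\max|k^a|$. Spectropolarimetry of distant galaxies gives $|k^a|<2\times10^{-32}$ at 90\% confidence~\cite{KosMew}, so
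\begin{equation}
\label{mean-bound}
|\lambda|\,\|\langle W\rangle\|<7\times10^{-31}.
\end{equation}

Suppose that $a_{\mu\nu}(x)$ is a real function times a fixed matrix, as in~\cite{KM1}. Then $W$ is a nonnegative function times a fixed matrix, and Eqn~(\ref{pointwise}) gives $\|\langle W\rangle\|\ge\sqrt{24}\,\epsilon^2$. Hence
\begin{equation}
\label{rigid}
\epsilon<4\times10^{-16}\,|\lambda|^{-1/2}\qquad\mbox{(fixed orientation)},
\end{equation}
however rapidly the function changes sign. This is a direct application of a known limit. It says nothing about a statistically isotropic background, for which $\langle W\rangle=0$.

\subsection{Helicity Flip: $\gamma_\pm\to\gamma_\mp$}
\label{sec:flip}

A spacelike mode deflects a photon of energy $\omega\gg Q$ through the angle $\vartheta_q=\sqrt{Q^2-\Omega^2}/\omega$. The $\lambda$ term reverses the helicity. The $\xi$ term and any symmetric metric perturbation preserve it, and so cannot cancel the $\lambda$ term. In a statistically isotropic background the total scattering rate satisfies (see Appendix)
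\begin{equation}
\label{flip}
\int G(\vartheta)\,d\Gamma\ \ge\ \frac{\pi|\lambda|^2\omega^2}{64}\int_{Q>|\Omega|}\frac{\zeta^4}{Q}\,G(\vartheta_q)\,d\mu
\end{equation}
for every function $G\ge0$.

Deflected photons arrive late. For a source at comoving distance $L$ and redshift $z$, and for a time $T\ll L$, define
\begin{equation}
\label{tau}
\vartheta_*=\frac\pi2\sqrt{\frac TL},\qquad
\tau=\frac{L}{1+z}\int\min\!\Big(1,\frac{\vartheta^2}{\vartheta_*^2}\Big)\,d\Gamma ,
\end{equation}
with $d\Gamma$ evaluated at the observed energy. We show in the Appendix that the fraction of photons delayed by no more than $T$ obeys
\begin{equation}
\label{delay}
P(\Delta t\le T)\ \le\ e^{-\lfloor\tau/150\rfloor}.
\end{equation}
This holds for any initial polarization and any distribution of small scattering angles, from the single-scattering regime to angular diffusion.

Fermi detected a 31 GeV photon from GRB 090510, at $z=0.903$, within $0.859$ s of the onset of the low-energy emission~\cite{Fermi}. We use the conservative values $\omega=28$ GeV, $T=0.86$ s and $L=9\times10^{25}$ m. They give $\vartheta_*=2.66\times10^{-9}$ and $Q_*\equiv\omega\vartheta_*=74.4$ eV. Since $Q^2-\Omega^2\ge\zeta Q^2$, Eqns~(\ref{flip}) and (\ref{tau}) imply
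\begin{equation}
\tau\ \ge\ \frac{\pi\omega L\,|\lambda|^2}{64(1+z)\vartheta_*}\int_{Q>|\Omega|}\zeta^5\min\!\Big(\frac{Q}{Q_*},\frac{Q_*}{Q}\Big)d\mu ,
\end{equation}
where the prefactor exceeds $1.23\times10^{50}|\lambda|^2$.

Two observational assumptions enter.

First, we follow~\cite{Fermi} in assuming that the photon was not emitted before the low-energy onset, and that this onset marks the arrival of undelayed light. One deflection by a static mode in ${\cal B}$ would turn a 100 keV photon through more than $10^{-5}$ rad and spread its arrival over weeks or longer. The sub-second low-energy pulses cannot consist of such photons.

Second, we assume $P(\Delta t\le T)>e^{-10}$. One photon of this energy per square meter already corresponds to an isotropic energy of $9\times10^{51}$ erg. A smaller $P$ would require about $2\times10^{56}$ erg or more in such photons, over a thousand times the observed $1.1\times10^{53}$ erg of the whole burst~\cite{Fermi}.

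Eqn~(\ref{delay}) then requires $\tau<1500$, so that
\begin{equation}
\label{space-full}
|\lambda|^2\int_{Q>|\Omega|}\zeta^5\min\!\Big(\frac{Q}{Q_*},\frac{Q_*}{Q}\Big)d\mu<1.22\times10^{-47}.
\end{equation}
The minimum in the integrand is at least $6.0\times10^{-3}$ throughout the band, and therefore
\begin{equation}
\label{space}
|\lambda|^2\int_{{\cal B}_s}\zeta^5\,d\mu<2.1\times10^{-45}.
\end{equation}
The resulting limits on $\epsilon$ grow no faster than the fourth root of $T$, or of the exponent $10$ in the second assumption.

\subsection{Pair Creation: ${\rm vacuum}\to\gamma\gamma$}

A timelike mode cannot scatter a photon, but it can create two. The power emitted per unit volume satisfies (see Appendix)
\begin{equation}
\label{power}
{\cal P}\ \ge\ \frac{|\lambda|^2}{7680\,\pi}\int_{|\Omega|>Q}|\Omega|^5\zeta^4\,d\mu .
\end{equation}
This inequality does not require isotropy.

Emission since $z=0.9$ leaves a present energy density ${\cal P}\,t_{\rm eff}$. In a flat universe with $\Omega_M=0.3$ and $H_0=70~{\rm km\,s^{-1}Mpc^{-1}}$,
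\begin{equation}
t_{\rm eff}=\int_0^{0.9}\frac{dz}{(1+z)^5H(z)}\approx\frac{0.2}{H_0}>10^{32}~{\rm eV}^{-1}.
\end{equation}
Galaxy counts give about $50~{\rm nW\,m^{-2}sr^{-1}}$ for the extragalactic light from the ultraviolet to the far infrared, and the backgrounds at higher energies are much fainter~\cite{Driver}. Measurements of gamma-ray attenuation, which would also register a diffuse component, agree with this level~\cite{Driver,BW}. We allow the created photons more than twice as much, namely $0.03~{\rm eV\,cm^{-3}}=2.3\times10^{-16}~{\rm eV}^4$. Then
\begin{equation}
|\lambda|^2\int_{|\Omega|>Q}|\Omega|^5\zeta^4\,d\mu<5.6\times10^{-44}~{\rm eV}^5 ,
\end{equation}
and in particular
\begin{equation}
\label{time}
|\lambda|^2\int_{{\cal B}_t}\zeta^4\,d\mu<2.0\times10^{-44}.
\end{equation}

\section{Constraints on the Antisymmetric Field}
\label{sec:constraints}

We now combine these results for a statistically isotropic background. The mean of $W$ vanishes, so the sum rule reads $\int d\mu\ge24\epsilon^4$.

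\subsection{Arbitrary Statistics}

The shape of the spectrum enters through one number,
\begin{equation}
\chi=\int_{\cal B}\zeta^5\,d\mu\Big/\int d\mu ,
\end{equation}
which does not change when $a$ is rescaled. Adding Eqns~(\ref{space}) and (\ref{time}) gives $24|\lambda|^2\chi\,\epsilon^4<2.21\times10^{-44}$. This is our main result:
\begin{equation}
\label{main}
\boxed{\ \epsilon<6\times10^{-12}\,|\lambda|^{-1/2}\,\chi^{-1/4}\ }
\end{equation}
For a static background with $\mu$ supported in the band, $\chi=1$ and only Eqn~(\ref{space}) is needed:
\begin{equation}
\label{static}
\epsilon<3.1\times10^{-12}\,|\lambda|^{-1/2}\qquad\mbox{(static)}.
\end{equation}
If a static spectrum is concentrated at the wavelength $2\pi/Q_*\approx17$ nm, Eqn~(\ref{space-full}) lowers the coefficient to $9\times10^{-13}$.

Time dependence usually costs little. For example, take $C(x)\propto\exp[-(t^2+\mathbf x^2)/2\ell^2]$ with $1/\ell$ well inside the band. The spacelike modes alone contribute $\frac4\pi\int_0^1(1-v)^5(1+v^2)^{-2}dv\approx0.2$ to $\chi$.

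More generally, a finite correlation length and time keep $\chi$ away from zero. Let ${\cal V}=\int d^4x\,|C(x)|/C(0)$ be the correlation four-volume. If a fraction $p$ of the variance lies in ${\cal B}$ at $K\le K_0$, then (see Appendix)
\begin{equation}
\label{chi-bound}
\chi\ \ge\ \frac{p^6}{6}\left(\frac{4\pi^3}{{\cal V}K_0^4}\right)^{5}.
\end{equation}
For comparison, the value $\epsilon=0.14$ with minimal coupling would need $\chi<3\times10^{-42}$.

\subsection{Gaussian Backgrounds}

For a Gaussian field no shape factor is needed. Suppose only that the spectrum of $a$ itself lies in $K_1\le K\le K_2/2$. Its modes may be spacelike, timelike or exactly lightlike, with any polarizations. Because $W$ is quadratic in $a$, a definite part of its variance always lies away from the light cone (see Appendix):
\begin{equation}
\label{gauss-weight}
\mu\big({\cal B}\cap\{\zeta\ge\tfrac14\}\big)\ \ge\ \tfrac18\,\epsilon^4 .
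\end{equation}
By Eqns~(\ref{space}) and (\ref{time}), $|\lambda|^2$ times the left side is less than
\[
4^5\,(2.1\times10^{-45})+4^4\,(2.0\times10^{-44})<7.3\times10^{-42}.
\]
Hence
\begin{equation}
\label{gauss}
\epsilon<9\times10^{-11}\,|\lambda|^{-1/2}\qquad\mbox{(Gaussian)}.
\end{equation}

\subsection{Averaged Coefficients and Collider Signals}

Isotropy implies $\langle\bw\bw^\dagger\rangle=2\epsilon^2\mathbf 1$. The average of Eqn~(\ref{lag}) then describes light of speed $1-\xi\epsilon^2$. If $\xi=1$ and the limiting speed of matter is unchanged, the air-shower limit~\cite{DNR} gives $\epsilon^2<3\times10^{-20}$, as quoted in the Introduction. Eqn~(\ref{static}) is stronger by a factor of about $3000$ in $\epsilon^2$, and Eqn~(\ref{gauss}) by a factor of about $4$. If instead $\xi=0$, the averaged Lagrangian is Lorentz invariant and tests of constant coefficients give no limit at this order. Ours are unaffected.

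At a collider the background is effectively constant during each collision. With the Dirac sector unmodified, Eqn~(\ref{lag}) shows that pair annihilation, Bhabha and M{\o}ller scattering receive no correction of first order in $a$. The first-order terms in~\cite{KM1} come from using the nonsymmetric $g_{\mu\nu}$ in the photon propagator and in the corresponding polarization sum. The propagator of a real field must satisfy $D_{\mu\nu}(q)=D_{\nu\mu}(-q)$, and $g_{\mu\nu}/q^2$ does not.

At second order, the averaged cross sections are linear in $\langle\bw\bw^T\rangle$, its conjugate, and $\langle\bw\bw^\dagger\rangle$. These tensors are rotationally invariant for an isotropic background, and also for six uncorrelated components of equal variance as in~\cite{KM2}. There is then no azimuthal modulation in the rest frame of the background. In any frame moving slowly with respect to it, the relative corrections at wide angles are of order $\epsilon^2$. For minimal coupling this is below $10^{-20}$ under any of Eqns~(\ref{rigid}), (\ref{static}) and (\ref{gauss}), compared with the $2\times10^{-2}$ allowed in~\cite{KM1}.

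\subsection{Range of Validity}

The rates are computed in lowest-order perturbation theory, and multiple scattering is described by the standard transport equation. This requires correlations that decay over distances short compared with the mean free path, a condition controlled by $|\lambda|\omega\epsilon^2/K$. At our limits this parameter is below $10^{-9}$ for the 28 GeV photon. It stays small up to $\epsilon\sim10^{-6}$ for $|\lambda|=1$.

Larger values can be tested with softer photons. Consider a static background in the band and $\omega=100$ keV. Eqn~(\ref{flip}), with $G=\min(1,\omega^2\vartheta^2/K_1K_2)$, shows that the beam is deflected by about a milliradian or more within a distance $2\times10^{-13}\,{\rm m}/(|\lambda|^2\epsilon^4)$. Solar flares are imaged much more sharply at this energy~\cite{RHESSI}, which suggests $\epsilon\lesssim10^{-6}$. This is only an order-of-magnitude estimate, but it applies even to a background confined to the solar system. Perturbation theory for such photons fails near $\epsilon\sim3\times10^{-3}$, where the distance has already fallen to millimeters. We have not analyzed so turbid a vacuum further.

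Three cases lie outside our limits on $\epsilon$.
\begin{enumerate}
\item If $\lambda=0$, the photon responds to $a$ at this order only through a symmetric effective metric and scalar couplings. This is not the minimal coupling.
\item An anisotropic background may be tuned to satisfy Eqn~(\ref{mean-bound}). Eqn~(\ref{time}) still applies to it, but one burst tests its spacelike modes along only one line of sight.
\item The variance of $W$ may lie outside the band or on the light cone. The single plane wave $\bw\propto\hat{\mathbf x}_1\,e^{iK(t-x_3)}$ has $\langle W\rangle=0$ and $\chi=0$, and it escapes all three tests. Eqns~(\ref{chi-bound}) and (\ref{gauss-weight}) exclude such concentration on the cone for fields of finite correlation volume and for isotropic Gaussian fields.
\end{enumerate}

\section{Conclusions}
\label{sec:concl}

Rapid fluctuations can remove the mean birefringence of a nonsymmetric metric, but the vacuum then scatters or emits light. For minimal coupling, and on the scales where $\epsilon\approx0.14$ was thought to be allowed, we find the following.

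\begin{center}
\begin{tabular}{lll}
\hline
Background & Limit on $\epsilon$ & Source of limit\\
\hline
Fixed orientation & $4\times10^{-16}$ & known birefringence bound\\
Isotropic, static, any statistics & $3.1\times10^{-12}$ & helicity flip\\
Isotropic, any statistics and time dependence & $6\times10^{-12}\chi^{-1/4}$ & flip and pair creation\\
Isotropic Gaussian, any time dependence & $9\times10^{-11}$ & flip and pair creation\\
\hline
\end{tabular}
\end{center}

The static and Gaussian limits are more than ten and nine orders of magnitude below the collider value. They also improve on the limit that can be inferred from air showers, without its assumption about the coupling to matter. None of these backgrounds, short of an extremely small $\chi$, can imitate an observable noncommutative signal in electron scattering.

Eqns~(\ref{space}) and (\ref{time}) make no use of the way $W$ is built from $a$. With $\lambda W=-2(\tilde\kappa_{e+}-i\tilde\kappa_{o-})$, they also limit microscopic fluctuations of the ten birefringent photon coefficients in any other theory.

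\section*{Appendix}

\subsection*{Useful Identities}

Proper Lorentz transformations act on $\bF$ and $\bw$ as complex rotations, in the representation $(1,0)$. Expressions quadratic in the field strength transform as
\[
(2,0)\oplus(0,2)\oplus(1,1)\oplus(0,0)\oplus(0,0).
\]
This sum contains neither $(1,0)$ nor $(0,1)$, so no invariant is linear in $a$. Expressions quadratic in $a$ decompose in the same way, into $W$, $W^*$, $\bw\bw^\dagger$, $\bw\cdot\bw$ and its conjugate. Pairing equal representations and requiring ${\cal L}$ to be real gives Eqn~(\ref{lag}).

For the minimal coupling, let $A$ and $F$ be the matrices $a^\mu{}_\nu$ and $F^\mu{}_\nu$, with indices moved by $\eta$. Through second order,
\begin{equation}
\sqrt{-g}=1-\tfrac14\tr A^2,\qquad
g^{\mu\alpha}g^{\nu\beta}F_{\mu\nu}F_{\alpha\beta}=-\tr F^2-2\tr A^2F^2+\tr AFAF .
\end{equation}
Split each matrix into self-dual and anti-self-dual parts. Parts of opposite duality commute and have traceless products. The self-dual parts obey $\{A_+,F_+\}=\frac12\bw\cdot\bF$, with similar relations for $A_+^2$ and $F_+^2$. It follows that
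\begin{align}
\tr F^2&=2\Re(\bF\cdot\bF),\qquad \tr A^2=2\Re(\bw\cdot\bw),\nonumber\\
\tr A^2F^2&=\Re(\bw\cdot\bw)\Re(\bF\cdot\bF)+|\bw\cdot\bF|^2,\\
\tr AFAF&=2(\Re\,\bw\cdot\bF)^2+\Im(\bw\cdot\bw)\Im(\bF\cdot\bF).\nonumber
\end{align}
Therefore
\begin{equation}
{\cal L}=\tfrac12\Re(\bF\cdot\bF)+\tfrac14\Re\big[(\bw\cdot\bw)(\bF\cdot\bF)\big]+\tfrac14|\bw\cdot\bF|^2-\tfrac14\Re\big[(\bw\cdot\bF)^2\big].
\end{equation}
Substituting $(\bw\cdot\bF)^2=\bF\cdot W\bF+\frac13(\bw\cdot\bw)(\bF\cdot\bF)$ gives Eqn~(\ref{minimal}).

\subsection*{Helicity Flip}

For a photon direction $\bn$, let $(\mathbf e_1,\mathbf e_2,\bn)$ be a right-handed frame and put $\bmm=(\mathbf e_1+i\mathbf e_2)/\sqrt2$. The free field is
\begin{equation}
\bF(x)=\int\frac{d^3k}{(2\pi)^3\,2\omega}\;2i\omega\,\bmm\left[c_+(k)e^{-ik\cdot x}-c_-^\dagger(k)e^{ik\cdot x}\right].
\end{equation}
The part of the interaction containing two factors of $\bF$ is $-\frac18\bF\cdot N\bF$, where $N=\lambda W-4\beta\mathbf 1$. It alone contributes to the matrix elements
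\begin{align}
\langle k',-|{\cal L}_{\rm int}(x)|k,+\rangle&=-\omega\omega'\;\bmm\cdot N(x)\bmm'\;e^{i(k'-k)\cdot x},\label{amp-flip}\\
\langle k,-;k',-|{\cal L}_{\rm int}(x)|0\rangle&=\omega\omega'\;\bmm\cdot N(x)\bmm'\;e^{i(k'+k)\cdot x}.\label{amp-pair}
\end{align}
The conjugate term gives the same processes with all helicities reversed.

We assume that the background has negligible power at wavenumbers comparable to $\omega$. To leading order in $Q/\omega$ we may then set $\bmm'=\bmm$, and $\beta$ drops out because $\bmm\cdot\bmm=0$. The golden rule applied to Eqn~(\ref{amp-flip}) gives
\begin{equation}
\label{golden}
d\Gamma_{\rm flip}=\frac\pi2\,|\lambda|^2\omega^2\,\delta(\Omega-\bn\cdot\bq)\,d\mu_{\bn}(q),
\end{equation}
where $\mu_\bn$ is the power spectrum of $\bmm\cdot W\bmm$.

By isotropy we may average over $\bn$ at fixed $q$. Take $\hat\bq$ as the third axis, let $\mathbf u_\pm=(1,\mp i,0)/\sqrt2$, and expand $W$ in the orthonormal basis
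\[
e_{\pm2}=\mathbf u_\pm\mathbf u_\pm^T,\qquad
e_{\pm1}=\frac{\mathbf u_\pm\hat\bq^T+\hat\bq\,\mathbf u_\pm^T}{\sqrt2},\qquad
e_0=\frac{3\hat\bq\hat\bq^T-\mathbf 1}{\sqrt6}.
\]
The five coefficients have spectra $\mu_s\ge0$ with $\sum_s\mu_s=\mu$. Their cross terms vanish on averaging over the azimuth of $\bn$ about $\hat\bq$. With $v=\bn\cdot\hat\bq$ and $\bmm=(v,i,-\sqrt{1-v^2})/\sqrt2$,
\begin{equation}
|\bmm\cdot e_s\bmm|^2=\binom{4}{2+s}\Big(\frac{1+v}2\Big)^{2+s}\Big(\frac{1-v}2\Big)^{2-s}\ \ge\ \frac{(1-|v|)^4}{16}.
\end{equation}
Averaging the delta function over $v$ gives a factor $1/2Q$ and sets $v=\Omega/Q$, so that $1-|v|=\zeta$. Eqn~(\ref{flip}) follows, since helicity-preserving scattering only adds to the rate.

\subsection*{Arrival Times}

Scattering polarizes a photon, so successive deflections are not independent. We first determine how they can be correlated, and then prove Eqn~(\ref{delay}).

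\subsubsection*{the scattering process}

In the helicity basis the photon feels a potential $\sum_{b=0}^2v_b\sigma_b$, where $\sigma_0=1$ and $\sigma_{1,2}$ are Pauli matrices. The fields $v_b$ are real, and $v_1+iv_2=\frac12\omega\lambda\,\bmm\cdot W\bmm$. The density matrix at the small transverse angle $\bth$ obeys the transport equation (see e.g.~\cite{RPK})
\begin{equation}
\partial_r\rho(\bth)=\int d^2\vartheta\sum_{b,c}S_{bc}(\bvt)\Big[\sigma_b\,\rho(\bth-\bvt)\,\sigma_c-\tfrac12\{\sigma_c\sigma_b,\rho(\bth)\}\Big].
\end{equation}
The positive semidefinite matrix $S_{bc}$ is the cross spectrum of the $v_b$, integrated against $2\pi\delta(\Omega-\bn\cdot\bq)$ at fixed deflection $\bvt$.

A rotation by $\pi$ about $\bn$ leaves each $\sigma_b$ unchanged, so isotropy gives $S(-\bvt)=S(\bvt)$. Reality of the $v_b$ gives $S(-\bvt)=S(\bvt)^*$. Hence $S$ is real and symmetric, and
\begin{equation}
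\sum_{b,c}S_{bc}\sigma_c\sigma_b=S_{00}+S_{11}+S_{22}+2S_{01}\sigma_1+2S_{02}\sigma_2 .
\end{equation}
By axial symmetry, the sum of the first three terms is independent of the azimuth $\varphi$ of $\bvt$, while $S_{01}$ and $S_{02}$ are second harmonics in $\varphi$. The transport equation therefore describes a jump process with three properties.
\begin{enumerate}
\item[(a)] The positions $r_j$ and sizes $\vartheta_j$ of the deflections form a Poisson process of intensity $dr\,d\Gamma$, whatever the polarization.
\item[(b)] Given these and the earlier history, each azimuth has a density $[1+h\cos2(\varphi-\varphi_0)]/2\pi$ with $|h|\le1$.
\item[(c)] The deflections $\pm\bvt$ are equally likely and leave the same polarization. The signs are thus independent of one another and of all the other variables.
\end{enumerate}

\subsubsection*{one deflection}

We have $|\cos y|\le1-\frac14(1-\cos2y)$. For any density of the form (b), this gives
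\begin{equation}
\label{bessel}
\big\langle|\cos(x\cos\varphi)|\big\rangle\le1-\tfrac14\big[1-J_0(2x)-|J_2(2x)|\big]\le1-\tfrac1{11}\min(x^2,1).
\end{equation}
To check the last step, put $y=2x$ and recall that $J_0+J_2=2J_1/y$ and $J_0-J_2=2J_1'$. For $y\le2$ we have $J_2\ge0$, and the alternating series gives $1-2J_1/y\ge y^2/8-y^4/192\ge y^2/11$. For $y\ge2$ we have $2J_1/y<0.59$ and $2J_1'<0.61$, the latter being largest near $y=6.87$. Both numbers are below $7/11$.

\subsubsection*{one segment}

Ignore the redshift for the moment. On a segment of length $L'$ the geometric delay is
\begin{equation}
\label{geom}
\Delta t'=\min_{\mathbf c}\ \frac12\int_0^{L'}|\bth(r)-\mathbf c|^2\,dr .
\end{equation}
Project $\bth$ on a normalized function of zero mean:
\begin{equation}
\mathbf X=-\sqrt{\frac2{L'}}\int_0^{L'}\cos\frac{\pi r}{L'}\;\bth(r)\,dr=\frac{\sqrt{2L'}}{\pi}\sum_j\sin\frac{\pi r_j}{L'}\;\bvt_j .
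\end{equation}
The Cauchy--Schwarz inequality gives $|\mathbf X|^2\le2\Delta t'$.

We control small values of $\mathbf X$ through its characteristic function, as in Esseen's method~\cite{Esseen}. Put $T'=TL'/L$, and let $\bka$ be an independent Gaussian two-vector with variance $1/T'$ per component. Then
\begin{equation}
\langle e^{-\Delta t'/T'}\rangle\le\langle e^{-|\mathbf X|^2/2T'}\rangle=\langle e^{i\bka\cdot\mathbf X}\rangle .
\end{equation}
The variable $y=T'\kappa^2/2$ has density $e^{-y}$. At fixed $\bka$, the average over the signs in (c) turns $e^{i\bka\cdot\mathbf X}$ into $\prod_j\cos(x_j\cos\varphi_j)$. Here $\varphi_j$ is measured from $\bka$, and
\begin{equation}
x_j^2=y\,\sin^2\!\Big(\frac{\pi r_j}{L'}\Big)\,\frac{\vartheta_j^2}{\vartheta_*^2}.
\end{equation}
Take absolute values and apply Eqn~(\ref{bessel}) to each factor, beginning with the last. Then perform the Poisson average in (a). The result is at most
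\begin{equation}
\exp\Big[-\frac1{11}\int_0^{L'}\!dr\int d\Gamma\,\min(x^2,1)\Big]\le e^{-n\min(y,1)},\qquad n=\frac{\tau L'}{22L},
\end{equation}
because $\min(x^2,1)\ge\min(y,1)\sin^2(\pi r/L')\min(\vartheta^2/\vartheta_*^2,1)$. Integrating over $y$ gives, for any incoming polarization,
\begin{equation}
\label{segment}
\langle e^{-\Delta t'/T'}\rangle\le\frac1{1+n}+e^{-1-n}.
\end{equation}

\subsubsection*{the whole path}

Let $M=\lfloor\tau/150\rfloor$. There is nothing to prove if $M=0$. Otherwise divide the path into $M$ equal segments. Each has $n\ge150/22$, for which the right side of Eqn~(\ref{segment}) is below $0.129<e^{-2}$.

By the minimum in Eqn~(\ref{geom}), the total delay is at least the sum of the delays of the segments. Eqn~(\ref{segment}) holds conditionally on all earlier segments, so
\begin{equation}
P(\Delta t\le T)\le e^{M}\big\langle e^{-M\Delta t/T}\big\rangle\le e^{M}e^{-2M}=e^{-M}.
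\end{equation}
The medium is isotropic, and the deflections of prompt photons are far smaller than the opening angle of the burst. This probability is therefore also the factor by which the prompt fluence is reduced.

In a flat expanding universe the same argument applies in conformal coordinates. At redshift $z'\le z$, each angle is smaller by a factor $1+z'$. By Eqn~(\ref{golden}), the rate per comoving length is larger by the same factor. The integral $\int d\Gamma\min(1,\vartheta^2/\vartheta_*^2)$ is thus everywhere at least $1/(1+z)$ of its present value, which is the factor included in Eqn~(\ref{tau}).

\subsection*{Pair Creation}

By Eqn~(\ref{amp-pair}), a timelike mode of $N$ with $\Omega>0$ creates two photons of negative helicity. A mode with $\Omega<0$ creates two of positive helicity through the conjugate term.

In the rest frame of $q$, we have $\omega=\omega'=\sqrt{q^2}/2$ and $\bmm'=\bmm^*$ up to a phase. Then
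\[
\bmm\cdot N\bmm^*=-\tfrac12\lambda\,\bn\cdot W\bn-4\beta .
\]
The two terms do not interfere after averaging over $\bn$, and $|\bn\cdot W\bn|^2$ averages to $\frac2{15}\|W\|^2$. The phase space for two identical photons is $1/16\pi$. The number of pairs created per unit four-volume therefore obeys
\begin{equation}
dR\ \ge\ \frac1{16\pi}\Big(\frac{q^2}4\Big)^2\frac{|\lambda|^2}{30}\,d\mu_{\rm rest}=\frac{|\lambda|^2(q^2)^2}{7680\,\pi}\,d\mu_{\rm rest},
\end{equation}
where $d\mu_{\rm rest}$ is the spectrum with the norm of $W$ taken in that frame.

The boost to the rest frame has rapidity $Y$, with $e^{-2Y}=(|\Omega|-Q)/(|\Omega|+Q)$. It multiplies the coefficient of $e_s$ by $e^{\pm sY}$. Since $|s|\le2$,
\begin{equation}
(q^2)^2\,d\mu_{\rm rest}\ \ge\ (q^2)^2e^{-4Y}d\mu=(|\Omega|-Q)^4\,d\mu=\Omega^4\zeta^4\,d\mu .
\end{equation}
Each pair carries energy $|\Omega|$, which gives Eqn~(\ref{power}).

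\subsection*{Distance from the Light Cone}

\subsubsection*{finite correlation volume}

The normalized spectrum $\mu/C(0)$ has density at most ${\cal V}/(2\pi)^4$. The region $K\le K_0$, $\zeta<u$ has four-volume at most $2\pi uK_0^4$ on each side of the light cone. It therefore holds a fraction at most $Bu$ of the variance, where $B={\cal V}K_0^4/4\pi^3$. At least a fraction $p-Bu$ lies in the band with $\zeta\ge u$, and so
\begin{equation}
\chi\ \ge\ \int_0^{p/B}5u^4\,(p-Bu)\,du=\frac{p^6}{6B^5}.
\end{equation}
This is Eqn~(\ref{chi-bound}).

\subsubsection*{Gaussian fields}

Isotropy gives $\langle\bw\rangle=0$. Let $D(x)=\langle\bw(x)\bw^\dagger(0)\rangle$. Its spectrum is a positive matrix measure whose trace is $6\epsilon^2\nu$, with $\nu$ a rotationally invariant probability measure. Wick's theorem gives $C=2\tr[\Pi\,(D\otimes D)]$, where $\Pi$ projects onto symmetric traceless tensors. For any complex vectors,
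\begin{equation}
\|\Pi(\mathbf u\otimes\mathbf v)\|^2=\tfrac12|\mathbf u|^2|\mathbf v|^2+\tfrac12|\mathbf u^\dagger\mathbf v|^2-\tfrac13|\mathbf u\cdot\mathbf v|^2\ \ge\ \tfrac16|\mathbf u|^2|\mathbf v|^2 .
\end{equation}
Applying this to the eigenvectors of the spectral matrix yields $\mu\ge12\epsilon^4\,\nu*\nu$. It remains to show that the sum $q=q'+q''$ of two independent samples of $\nu$ lies in ${\cal B}\cap\{\zeta\ge\frac14\}$ with probability at least $1/96$. The condition $K\le K_2$ is automatic by the triangle inequality.

Divide the support of $\nu$ into 15 classes. Two consist of the modes with $Q<\frac34|\Omega|$, one for each sign of $\Omega$. All other modes have $\frac34K_1\le Q\le\frac12K_2$, and we sort them into 13 octaves of $Q$. By the Cauchy--Schwarz inequality, $q'$ and $q''$ fall in the same class with probability at least $1/15$.

If this is one of the first two classes, the sum has $Q<\frac34|\Omega|$ and $K\ge2K_1$, as required.

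Otherwise put $\Sigma=Q'+Q''\ge\frac32K_1$ and note that $|Q'-Q''|\le\Sigma/3$. Given the frequencies and wavenumbers, isotropy makes $Q^2$ uniform between $(Q'-Q'')^2$ and $\Sigma^2$. There are two cases.
\begin{itemize}
\item If $|\Omega|\ge\frac23\Sigma$, the event $Q\le\frac12\Sigma$ has probability at least $(\frac14-\frac19)/(1-\frac19)=\frac5{32}$.
\item If $|\Omega|<\frac23\Sigma$, the event $Q\ge\frac89\Sigma$ has probability at least $\frac{17}{81}>\frac5{32}$.
\end{itemize}
In either event $\zeta\ge\frac14$ and $K\ge\frac23\Sigma\ge K_1$. The total probability is at least $\frac1{15}\cdot\frac5{32}=\frac1{96}$, which proves Eqn~(\ref{gauss-weight}).

\end{document}
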